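\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Tr}{Tr}
\def\TF{\mathrm{TF}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}
\def\cH{\mathcal{H}}
\def\cC{\mathcal{C}}

\title{\bf A Short Proof of the Asymptotics\\ for Two-dimensional Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nam, Portmann and Solovej that a two-dimensional atom with nuclear charge $Z$ and $N$ electrons has ground state energy $-\frac12Z^2\ln Z+(E^{\TF}(\lambda)+\frac12c^{\rm H})Z^2+o(Z^2)$ as $Z\to\infty$ and $N/Z\to\lambda$. The comparison with hydrogen is made at a cut-off in energy rather than in space, and then follows from the min-max principle. We also use the fact that the neutral Thomas-Fermi problem is explicitly solvable. This gives $E^{\TF}(1)$ in closed form, as well as the limiting fraction of electrons outside any disc.
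\end{abstract}

\tableofcontents

\section{Introduction}

A two-dimensional atom consists of $N$ spinless electrons moving in a plane around a fixed nucleus of charge $Z>0$. The particles interact through the Coulomb potential of three-dimensional space, so the Hamiltonian is
\[
H_{N,Z}=\sum_{i=1}^N\Big(-\frac12\Delta_i-\frac{Z}{|x_i|}\Big)+\sum_{1\le i<j\le N}\frac1{|x_i-x_j|},
\]
defined as a quadratic form on the antisymmetric functions in $H^1(\R^{2N})$. We write $E(N,Z)=\inf\spec H_{N,Z}$, and $\rho_\Psi$ for the one-body density of a normalized wave function $\Psi$. A derivation of the model from an atom in a thin layer is given in \cite{Tu}.

The behavior for large $Z$ was found by Nam, Portmann and Solovej \cite{NPS}. Our aim is a simpler proof of their main theorem.

\begin{theorem}[Ground state energy]\label{thm:energy}
Let $\lambda>0$. If $Z\to\infty$ and $N/Z\to\lambda$, then
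\[
E(N,Z)=-\frac12Z^2\ln Z+\Big(E^{\TF}(\lambda)+\frac12c^{\rm H}\Big)Z^2+o(Z^2).
\]
Here $c^{\rm H}=1-3\ln2-2\gamma_E$, with Euler's constant $\gamma_E$, and $E^{\TF}$ is the Thomas-Fermi (TF) energy of Section~\ref{sec:TF}. The function $E^{\TF}$ is strictly convex and strictly decreasing on $(0,1]$, and constant on $[1,\infty)$.
\end{theorem}

\begin{remark}
The Appendix shows that $E^{\TF}(1)=\frac12(\gamma_E+\ln2)-\frac34$. For a neutral atom the coefficient of $Z^2$ is therefore $-\ln2-\frac12\gamma_E-\frac14$.
\end{remark}

The second result of \cite{NPS} says that a positive fraction of the electrons of a neutral atom lies outside any fixed disc. Our argument gives this too, and identifies the fraction.

\begin{theorem}[Extensivity of neutral atoms]\label{thm:ext}
Let $Z\to\infty$ and $N/Z\to1$, and let $\Psi_{N,Z}$ be a ground state of $H_{N,Z}$. For every $R>0$,
\[
\frac1Z\int_{|x|\ge R}\rho_{\Psi_{N,Z}}(x)\,dx\to\int_0^\infty\frac{te^{-t}}{\sqrt{t^2+R^2}}\,dt>0.
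\]
\end{theorem}

The obstacle in Theorem~\ref{thm:energy} is that $|x|^{-1}$ is not locally square integrable in the plane, so the phase space integral for the sum of the negative eigenvalues diverges. In \cite{NPS} this is overcome by a comparison with hydrogen, modelled on the proof of the Scott correction by Solovej and Spitzer \cite{SS}. The plane is divided into three $Z$-dependent regions. The inner one is compared with hydrogen, the middle one is treated by coherent states, and the outer one and the localization errors are controlled with Lieb-Thirring inequalities. Ullmann \cite{Ul} extended this one-body analysis to stronger singularities, with error bounds, again by localization and coherent states. We know of no other proof.

We also compare with hydrogen, but we separate deep from shallow eigenvalues and use no partition of unity. The one-body statement that we need is the following special case of \cite[Theorem 3]{NPS}.

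\begin{theorem}[Semiclassics for bounded screening]\label{thm:sc}
Let $U:\R^2\to\R$ be bounded and continuous, with $\inf U>0$. As $Z\to\infty$, the sum of the negative eigenvalues of $-(2Z)^{-1}\Delta-|x|^{-1}+U$ equals
\[
-\frac Z2(\ln Z-c^{\rm H})+\frac Z{4\pi}\int_{\R^2}\Big([|x|^{-1}-1]_+^2-[|x|^{-1}-U(x)]_+^2\Big)dx+o(Z).
\]
\end{theorem}

The reason is simple. Adding a constant $T$ to $U$ changes the eigenvalue sum by an integral of the \emph{number} of eigenvalues, and for this number the ordinary Weyl law holds, with no divergence. On the other hand, $U+T$ lies between the constants $T$ and $T+\sup U$. The corresponding two hydrogen sums differ by $\frac Z2\ln(1+T^{-1}\sup U)+o(Z)$, which is negligible for large $T$.

Three further points shorten the passage to Theorem~\ref{thm:energy}.
\begin{itemize}
\item In the lower bound we smooth the repulsion at a scale independent of $Z$. Only bounded $U$ occur, and the Lieb-Oxford inequality is not needed.
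\item In the upper bound the trial state is a single Slater determinant of eigenfunctions. A second min-max comparison with hydrogen controls its Coulomb energy.
\item The neutral TF density is explicit, and the TF functional is, up to a constant, the squared distance to it in a Hilbert space. This replaces the pointwise potential estimates and the neutrality argument of \cite{NPS}.
\end{itemize}
Beyond textbook analysis, the only result that we quote without proof is the spectrum of hydrogen. The reduction to a one-body problem follows the usual pattern of TF theory \cite{LS,Li}, and other borrowed ideas are credited where they appear. We obtain no rate of convergence, and we neither need nor reprove the general form of \cite[Theorem 3]{NPS}.

Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:TF} treats the TF problem. Theorem~\ref{thm:sc} is proved in Section~\ref{sec:sc}, and Theorems~\ref{thm:energy} and~\ref{thm:ext} in Section~\ref{sec:main}. The Appendix contains the short proofs of the preliminary lemmas.

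\section{Preliminaries}\label{sec:prelim}

\subsection{Spectral Properties}

We write $[a]_+=\max\{a,0\}$. The number of negative eigenvalues of an operator $A$ is denoted by $\cN(A)$ and their sum by $\Tr[A]_-\le0$. The following result is from \cite{Ya}; see also \cite[Proposition 4.10]{FLW}.

\begin{theorem}[Hydrogen spectrum]\label{thm:H}
For $Z>0$, the negative spectrum of $-\frac12\Delta-Z|x|^{-1}$ in $L^2(\R^2)$ consists of the eigenvalues $-\frac12Z^2(m+\frac12)^{-2}$, $m=0,1,2,\dots$, with multiplicities $2m+1$.
\end{theorem}

Let $\cU$ be the class of bounded continuous functions $U$ on $\R^2$ with $\inf U>0$. For $U\in\cU$ put
\[
K=-\frac1{2Z}\Delta-\frac1{|x|},\qquad a_Z=\frac12(\ln Z-c^{\rm H}),\qquad S_Z(U)=\frac1Z\Tr[K+U]_-+a_Z.
\]
By Theorem~\ref{thm:H} and the min-max principle, $\cN(K+U)$ is finite and $S_Z(U)$ is nondecreasing in $U$. For constant $U$ the eigenvalues can be summed directly, as in \cite{NPS}.

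\begin{lemma}[Hydrogen semiclassics]\label{le:H}
For every constant $\mu>0$ one has $S_Z(\mu)\to\frac12\ln\mu$ as $Z\to\infty$.
\end{lemma}

\subsection{Useful Inequalities}

We use two known inequalities. The first says that surplus electrons can be sent to infinity.

\begin{lemma}[Monotonicity in $N$]\label{le:mono}
If $1\le n\le N$, then $E(N,Z)\le E(n,Z)$.
\end{lemma}

The second is a form of Daubechies' inequality \cite{Da}.

\begin{lemma}[Momentum bound]\label{le:Dau}
If $u_1,\dots,u_n\in H^1(\R^2)$ are orthonormal in $L^2(\R^2)$, then
\[
\int_{\R^2}\Big(\sum_{j=1}^n|u_j|^2\Big)^{3/2}\le\sum_{j=1}^n\|\nabla u_j\|_2.
\]
\end{lemma}

\subsection{Coulomb Potential}

Let $w_0(x)=|x|^{-1}$, and for $t>0$ let
\[
w_t(x)=\frac1{\sqrt{|x|^2+t^2}},\qquad P_t(x)=-\frac1{2\pi}\partial_tw_t(x)=\frac t{2\pi(|x|^2+t^2)^{3/2}}.
\]
Thus $P_t$ is the Poisson kernel of the half-space. With $\widehat f(k)=\int e^{-ik\cdot x}f(x)\,dx$ one has the classical formulas
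\[
\widehat P_t(k)=e^{-t|k|},\qquad \widehat w_t(k)=2\pi|k|^{-1}e^{-t|k|},\qquad P_t*w_0=w_t.
\]
For $t\ge0$ we set $D_t(f)=\frac12\iint f(x)w_t(x-y)f(y)\,dxdy$, so that $D:=D_0$ is the Coulomb energy. Then
\begin{equation}\label{eq:Fourier}
D_t(f)=\frac1{4\pi}\int_{\R^2}\frac{e^{-t|k|}}{|k|}\,|\widehat f(k)|^2\,dk\in[0,\infty).
\end{equation}
This holds for real $f\in L^1\cap L^2$ if $t=0$, and for every finite signed measure if $t>0$. Moreover, $w_0-w_1\in L^{3/2}(\R^2)$, so Young's inequality and scaling give
\begin{equation}\label{eq:Young}
0\le D(\rho)-D_t(\rho)\le\tfrac12\|w_0-w_t\|_{3/2}\|\rho\|_{3/2}^2=Ct^{1/3}\|\rho\|_{3/2}^2
\end{equation}
for $0\le\rho\in L^1\cap L^{3/2}$.

\section{Thomas-Fermi Theory}\label{sec:TF}

The variational problem is that of \cite{NPS}.

\begin{definition}[Thomas-Fermi functional]
For $0\le\rho\in L^1(\R^2)$ and $\lambda>0$, let
\begin{align*}
\E^{\TF}(\rho)&=\int_{\R^2}\Big(\pi\rho^2-\frac{\rho}{|x|}+\frac1{4\pi}[|x|^{-1}-1]_+^2\Big)dx+D(\rho)\in(-\infty,\infty],\\
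E^{\TF}(\lambda)&=\inf\Big\{\E^{\TF}(\rho):\ \rho\ge0,\ \int\rho\le\lambda\Big\}.
\end{align*}
\end{definition}

To a potential $U\ge0$ we associate the semiclassical density and energy
\[
\sigma_U=\frac1{2\pi}[|x|^{-1}-U]_+,\qquad
S(U)=\frac1{4\pi}\int_{\R^2}\Big([|x|^{-1}-1]_+^2-[|x|^{-1}-U]_+^2\Big)dx.
\]
We use them only when $\sigma_U$ and the integrand of $S(U)$ are integrable. This is the case for $U\in\cU$, since both then have compact support and are $O(|x|^{-1})$. Clearly $S$ is nondecreasing in $U$. For bounded $f\ge0$ and $s>0$, differentiating the integrand gives
\begin{equation}\label{eq:Sint}
S(U+sf)-S(U)=\int_0^s\!\int_{\R^2}f\sigma_{U+\tau f}\,dx\,d\tau,
\end{equation}
and hence, by monotone convergence,
\begin{equation}\label{eq:Sder}
\lim_{s\to0^+}\frac{S(U+sf)-S(U)}s=\int_{\R^2}f\sigma_U.
\end{equation}
For constants $\mu>0$ we have $\int\sigma_\mu=(2\mu)^{-1}$. Since $S(1)=0$, \eqref{eq:Sint} shows that
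\begin{equation}\label{eq:Sconst}
S(\mu)=\tfrac12\ln\mu.
\end{equation}

\begin{theorem}[Thomas-Fermi theory]\label{thm:TF}
Let $\lambda>0$.
\begin{itemize}
\item[$(i)$] (Minimizer) $E^{\TF}(\lambda)$ is finite and is attained at a unique $\rho^{\TF}_\lambda$. Its mass is $\min\{\lambda,1\}$.
\item[$(ii)$] (Energy) $E^{\TF}$ is convex on $(0,\infty)$, strictly convex and strictly decreasing on $(0,1]$, and constant on $[1,\infty)$.
\item[$(iii)$] (TF equation) There is a constant $\mu_\lambda$, positive for $\lambda<1$ and zero for $\lambda\ge1$, such that $U_\lambda:=w_0*\rho^{\TF}_\lambda+\mu_\lambda$ satisfies $\rho^{\TF}_\lambda=\sigma_{U_\lambda}$ and
\begin{equation}\label{eq:dual}
E^{\TF}(\lambda)=S(U_\lambda)-\int U_\lambda\rho^{\TF}_\lambda+D(\rho^{\TF}_\lambda)
=S(U_\lambda)-\mu_\lambda\lambda-D(\rho^{\TF}_\lambda).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
1. We first solve the neutral problem. Define
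\begin{equation}\label{eq:rho0}
\rho_0=\int_0^\infty e^{-t}P_t\,dt,\qquad \phi_0=w_0*\rho_0=\int_0^\infty e^{-t}w_t\,dt.
\end{equation}
Then $\rho_0>0$, $\int\rho_0=1$, and
\begin{equation}\label{eq:neutral}
2\pi\rho_0+\phi_0=-\int_0^\infty\partial_t(e^{-t}w_t)\,dt=|x|^{-1}.
\end{equation}
In particular $2\pi\rho_0\le|x|^{-1}$. Also $\phi_0\le C|x|^{-1/2}$, because $w_t\le(2t|x|)^{-1/2}$. Hence $D(\rho_0)$ is finite. The integrand in $\E^{\TF}(\rho_0)$ equals $(4\pi)^{-1}(\phi_0^2-2|x|^{-1}+1)$ for $|x|\le1$ and has modulus at most $\rho_0$ elsewhere. So $\E^{\TF}(\rho_0)$ is finite.

2. Next we complete the square. Let $0\le\rho\in L^1$ and $f=\rho-\rho_0$. By \eqref{eq:neutral}, replacing $\rho_0$ by $\rho$ adds $\pi f^2-\phi_0f$ to the integrand in $\E^{\TF}$. Since $f\in L^1$ and $\phi_0\in L^2+L^\infty$, we get $\E^{\TF}(\rho)=\infty$ unless $f\in L^2$. If $f\in L^2$, then $D(\rho)=D(\rho_0)+\int\phi_0f+D(f)$, and the linear terms cancel. By \eqref{eq:Fourier},
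\[
\E^{\TF}(\rho)=\E^{\TF}(\rho_0)+\|f\|_{\cH}^2,\qquad
\|f\|_\cH^2:=\pi\|f\|_2^2+\frac1{4\pi}\int\frac{|\widehat f(k)|^2}{|k|}\,dk.
\]
Let $\cH$ be the Hilbert space of real $f\in L^2$ for which this norm is finite. The TF problem asks for an element of least norm in
\[
\cC_\lambda=\Big\{f\in\cH:\ \rho_0+f\ge0,\ \int(\rho_0+f)\le\lambda\Big\}.
\]
This set is convex, closed by Fatou's lemma, and contains $-\rho_01_{\{|x|>r\}}$ for small $r>0$. It therefore has a unique element $f_\lambda$ of least norm.

If $\lambda\ge1$, then $f_\lambda=0$, that is, $\rho^{\TF}_\lambda=\rho_0$. If $\lambda<1$, then $f_\lambda\ne0$ and the mass is exactly $\lambda$, since otherwise $(1-s)f_\lambda\in\cC_\lambda$ for small $s>0$. This proves (i).

The sets $\cC_\lambda$ increase with $\lambda$, and $sf_\lambda+(1-s)f_{\lambda'}\in\cC_{s\lambda+(1-s)\lambda'}$ for $0<s<1$. By (i), the $f_\lambda$ with $\lambda\le1$ are distinct. Thus (ii) follows from uniqueness and the strict convexity of $\|\cdot\|_\cH^2$.

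3. Let $-\mu_\lambda$ be the slope of a supporting line of $E^{\TF}$ at $\lambda$. By (ii), $\mu_\lambda>0$ if $\lambda<1$, and we may take $\mu_\lambda=0$ if $\lambda\ge1$. Then $\rho=\rho^{\TF}_\lambda$ satisfies $\mu_\lambda\int\rho=\mu_\lambda\lambda$, and so it minimizes $\E^{\TF}(\rho)+\mu_\lambda\int\rho$ among all nonnegative integrable functions. Varying $\rho$ in bounded, compactly supported directions $g\ge-\rho$, we find that almost everywhere
\[
2\pi\rho-|x|^{-1}+U_\lambda\ge0,\quad\text{with equality where }\rho>0.
\]
This means $\rho=\sigma_{U_\lambda}$. Consequently
\[
\pi\rho^2-|x|^{-1}\rho+U_\lambda\rho=-(4\pi)^{-1}[|x|^{-1}-U_\lambda]_+^2.
\]
Since $\int U_\lambda\rho=2D(\rho)+\mu_\lambda\lambda<\infty$, the integrand of $S(U_\lambda)$ is integrable and \eqref{eq:dual} holds.
\end{proof}

\begin{remark}
The function $\rho_0$ has Fourier transform $(1+|k|)^{-1}$. It is well known in physics as the linear screening cloud of a point charge in a two-dimensional electron gas \cite{St}. Being positive, it also solves the atomic problem.
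\end{remark}

\section{Semiclassics for Screened Coulomb Potentials}\label{sec:sc}

Throughout this section $U\in\cU$ is fixed and $Z\to\infty$. In our notation, Theorem~\ref{thm:sc} states that $S_Z(U)\to S(U)$.

\subsection{Number of Eigenvalues}

Weyl's law for the number of eigenvalues is known for much more general potentials \cite{FLW,LaS}. In our case Levi-Civita's substitution $x=z^2$ \cite{LC} removes the singularity, and the classical bracketing proof \cite[Section XIII.15]{RS} applies.

\begin{lemma}[Weyl's law]\label{le:Weyl}
One has $Z^{-1}\cN(K+U)\to\int\sigma_U$.
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\C$. The map $z\mapsto x=z^2$ takes the upper half-plane $\C_+$ conformally onto $\C\setminus[0,\infty)$. It preserves the Dirichlet integral, and $dx=4|z|^2dz$. Hence, for $u\in H^1(\R^2)$ and $v(z)=u(z^2)$,
\[
(u,(K+U)u)=\int_{\C_+}\Big(\frac{|\nabla v|^2}{2Z}-W|v|^2\Big)dz,\qquad W(z)=4-4|z|^2U(z^2).
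\]
The function $W$ is continuous on $\C$ and negative outside a bounded set.

Tile $\C_+$ by squares $Q$ of side $\ell$. The map $u\mapsto v$ is injective, each $v|_Q$ lies in $H^1(Q)$, and each element of $H^1_0(Q)$, extended by zero, occurs as a $v$. Now $\cN(K+U)$ is the largest dimension of a subspace on which the form is negative definite. Therefore
\[
\sum_Qn^{\rm Dir}_\ell\big(2Z\inf_QW\big)\le\cN(K+U)\le\sum_Qn^{\rm Neu}_\ell\big(2Z\sup_QW\big),
\]
where $n^{\rm Dir}_\ell(E)$ and $n^{\rm Neu}_\ell(E)$ count the Dirichlet and Neumann eigenvalues of $-\Delta$ on $Q$ that are less than $E$. Both vanish for $E\le0$, so only a fixed finite set of squares contributes. Both equal $\ell^2E/(4\pi)+o(E)$ as $E\to\infty$, by counting lattice points in a quarter disc. After division by $Z$, the two sums thus converge to the lower and upper Riemann sums of
\[
\frac1{2\pi}\int_{\C_+}[W]_+\,dz=\int_{\R^2}\sigma_U\,dx.
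\]
Let $\ell\to0$.
\end{proof}

\subsection{Hydrogen Comparison}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Fix $T>0$. For $\tau\ge0$ we have $\cN(K+U+\tau)\le\cN(K+U)=O(Z)$. So Lemma~\ref{le:Weyl}, dominated convergence and \eqref{eq:Sint} give
\[
S_Z(U+T)-S_Z(U)=\frac1Z\int_0^T\cN(K+U+\tau)\,d\tau\to S(U+T)-S(U).
\]
With $M=\sup U$, monotonicity gives
\[
S_Z(T)\le S_Z(U+T)\le S_Z(T+M),\qquad S(T)\le S(U+T)\le S(T+M).
\]
By Lemma~\ref{le:H} and \eqref{eq:Sconst} we conclude that
\[
\limsup_{Z\to\infty}|S_Z(U)-S(U)|=\limsup_{Z\to\infty}|S_Z(U+T)-S(U+T)|\le\frac12\ln\Big(1+\frac MT\Big).
\]
Let $T\to\infty$.
\end{proof}

\subsection{Trial Density Matrix}

Our trial density matrix is the projection onto the negative spectral subspace $L$ of $K+U$. Let $u_1,\dots,u_n$ be an orthonormal basis of $L$ and put
\[
\rho_Z=\frac1Z\sum_{j=1}^n|u_j|^2.
\]
This function does not depend on the choice of the basis.

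\begin{lemma}[Density of the Fermi sea]\label{le:trial}
One has $\int f\rho_Z\to\int f\sigma_U$ for every bounded continuous $f$, and $\limsup D(\rho_Z)\le D(\sigma_U)$.
\end{lemma}

\begin{proof}
1. As in \cite{LS}, we find the density by varying the potential. For bounded continuous $f\ge0$ and $s>0$, the variational principle gives
\[
\Tr[K+U+sf]_-\le\sum_j(u_j,(K+U+sf)u_j)=\Tr[K+U]_-+sZ\int f\rho_Z.
\]
Letting $Z\to\infty$ and then $s\to0$, we deduce from Theorem~\ref{thm:sc} and \eqref{eq:Sder} that $\liminf\int f\rho_Z\ge\int f\sigma_U$. For general real $f$, apply this to $\|f\|_\infty\pm f$. Since $\int\rho_Z\to\int\sigma_U$ by Lemma~\ref{le:Weyl}, the first claim follows.

2. We show that $\rho_Z$ is bounded in $L^{3/2}$. Choose the basis so that it also diagonalizes the form $\|\nabla u\|_2^2$ on $L$, and order it so that $k_j=\|\nabla u_j\|_2$ is nonincreasing. On $L$ we have $(u,Ku)\le0$, that is, $\|\nabla u\|_2^2\le2Z\int|x|^{-1}|u|^2$. Hence every normalized $u$ in the span of $u_1,\dots,u_j$ satisfies
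\[
\frac12\|\nabla u\|_2^2-2Z\int\frac{|u|^2}{|x|}\le-\frac12\|\nabla u\|_2^2\le-\frac12k_j^2.
\]
By the min-max principle, the $j$-th eigenvalue of $-\frac12\Delta-2Z|x|^{-1}$ is at most $-\frac12k_j^2$. By Theorem~\ref{thm:H}, it equals $-2Z^2(m+\frac12)^{-2}$ with $m^2<j\le(m+1)^2$, and so it is at least $-8Z^2/j$. Thus $k_j\le4Zj^{-1/2}$. Lemma~\ref{le:Dau} and $n=O(Z)$ now give
\[
\int\rho_Z^{3/2}\le Z^{-3/2}\sum_{j=1}^nk_j\le8\sqrt{n/Z}=O(1).
\]

3. By Step 1, the functions $\widehat\rho_Z$ are uniformly bounded and converge pointwise to $\widehat\sigma_U$. So \eqref{eq:Fourier} yields $D_t(\rho_Z)\to D_t(\sigma_U)\le D(\sigma_U)$ for each $t>0$. By Step 2 and \eqref{eq:Young}, $\limsup D(\rho_Z)\le D(\sigma_U)+Ct^{1/3}$. Let $t\to0$.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:main}

\subsection{Ground State Energy}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
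The properties of $E^{\TF}$ were proved in Theorem~\ref{thm:TF}. It remains to show that $Z^{-2}E(N,Z)+a_Z\to E^{\TF}(\lambda)$.

1. \emph{Lower bound.} Write $\rho=\rho^{\TF}_\lambda$ and $\mu=\mu_\lambda$, and fix $t,\varepsilon>0$. We use Onsager's positivity argument \cite{On}. Expanding $D_t(\sum_i\delta_{x_i}-Z\rho)\ge0$ and using $w_t\le w_0$, we obtain
\[
\sum_{i<j}\frac1{|x_i-x_j|}\ge Z\sum_{i=1}^N(w_t*\rho)(x_i)-Z^2D(\rho)-\frac N{2t}.
\]
For use in Theorem~\ref{thm:ext} we include a bounded continuous function $f\ge0$. The potential $V=w_t*\rho+\mu+\varepsilon+f$ belongs to $\cU$, and $\sum_i(K+V)_i\ge\Tr[K+V]_-$ on antisymmetric functions. Hence every normalized $\Psi$ in the form domain satisfies
\[
\frac{(\Psi,H_{N,Z}\Psi)}{Z^2}+a_Z+\frac1Z\int f\rho_\Psi\ge S_Z(V)-(\mu+\varepsilon)\frac NZ-D(\rho)-\frac N{2tZ^2}.
\]
By Theorem~\ref{thm:sc}, the right side tends to $S(V)-(\mu+\varepsilon)\lambda-D(\rho)$. As $t\to0$, monotone convergence gives $S(V)\to S(U_\lambda+\varepsilon+f)\ge S(U_\lambda+f)$. Finally we let $\varepsilon\to0$ and use \eqref{eq:dual}. For any choice of the states $\Psi=\Psi_{N,Z}$, this gives
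\begin{equation}\label{eq:lower}
\liminf\Big(\frac{(\Psi,H_{N,Z}\Psi)}{Z^2}+a_Z+\frac1Z\int f\rho_\Psi\Big)\ge E^{\TF}(\lambda)+S(U_\lambda+f)-S(U_\lambda).
\end{equation}
The case $f=0$ is the lower bound.

2. \emph{Upper bound.} Fix $0<\lambda'<\min\{\lambda,1\}$, and now write $\rho=\rho^{\TF}_{\lambda'}$ and $\mu=\mu_{\lambda'}>0$. The potentials $V_t=w_t*\rho+\mu$ belong to $\cU$ and increase to $U_{\lambda'}$ as $t\downarrow0$. Hence $\sigma_{V_t}$ decreases to $\rho$ almost everywhere. It is bounded by $\sigma_\mu\in L^1\cap L^{3/2}$, which has finite Coulomb energy by \eqref{eq:Young}. So, by dominated convergence,
\begin{equation}\label{eq:approx}
\int\sigma_{V_t}\to\lambda',\qquad D(\sigma_{V_t})\to D(\rho)\qquad\text{as }t\to0.
\end{equation}

Fix $t$ so small that $\int\sigma_{V_t}<\lambda$, and take $u_1,\dots,u_n$ and $\rho_Z$ as in Lemma~\ref{le:trial} with $U=V_t$. By Lemma~\ref{le:Weyl}, $1\le n\le N$ for large $Z$. We test $H_{n,Z}$ with the Slater determinant $u_1\wedge\dots\wedge u_n$ and drop its exchange energy, which is nonpositive. By Lemma~\ref{le:mono},
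\[
\frac{E(N,Z)}{Z^2}+a_Z\le\frac1Z\sum_{j=1}^n(u_j,Ku_j)+a_Z+D(\rho_Z)=S_Z(V_t)-\int V_t\rho_Z+D(\rho_Z).
\]
Theorem~\ref{thm:sc} and Lemma~\ref{le:trial} then give
\begin{align*}
\limsup\Big(\frac{E(N,Z)}{Z^2}+a_Z\Big)&\le S(V_t)-\int V_t\sigma_{V_t}+D(\sigma_{V_t})\\
&\le S(U_{\lambda'})-\int V_t\rho+D(\sigma_{V_t}).
\end{align*}
As $t\to0$, the last line tends to $E^{\TF}(\lambda')$, by monotone convergence, \eqref{eq:approx} and \eqref{eq:dual}. Now let $\lambda'\uparrow\min\{\lambda,1\}$. Since $E^{\TF}$ is convex, it is continuous, and the limit is $E^{\TF}(\min\{\lambda,1\})=E^{\TF}(\lambda)$.
\end{proof}

\subsection{Extensivity of Neutral Atoms}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Apply \eqref{eq:lower} to the ground states $\Psi$, with $\lambda=1$ and with $sf$ in place of $f$, where $s>0$. By Theorem~\ref{thm:energy} the energies on the two sides cancel. Dividing by $s$ and using \eqref{eq:Sder} and $\sigma_{U_1}=\rho_0$, we get
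\[
\liminf\frac1Z\int f\rho_\Psi\ge\int f\rho_0
\]
for all bounded continuous $f\ge0$. Since also $Z^{-1}\int\rho_\Psi\to1=\int\rho_0$, the measures $Z^{-1}\rho_\Psi\,dx$ converge to $\rho_0\,dx$ against all bounded continuous functions. The limit gives no mass to the circle $|x|=R$, so $Z^{-1}\int_{|x|\ge R}\rho_\Psi\to\int_{|x|\ge R}\rho_0$. The stated value follows from \eqref{eq:rho0} and $\int_{|x|\ge R}P_t=t(t^2+R^2)^{-1/2}$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{le:H}]
By Theorem~\ref{thm:H}, the negative eigenvalues of $K+\mu$ come from the levels $m=0,\dots,q-1$, where $q=\sqrt{Z/(2\mu)}+O(1)$. Let $h_q=\sum_{j=1}^q1/j=\ln q+\gamma_E+o(1)$. Then
\begin{align*}
\frac1Z\Tr[K+\mu]_-&=\frac{\mu q^2}Z-\sum_{m=0}^{q-1}\frac1{m+1/2}=\frac{\mu q^2}Z-(2h_{2q}-h_q)\\
&=\frac12-\frac12\ln\frac Z{2\mu}-2\ln2-\gamma_E+o(1)=\frac12\ln\mu-a_Z+o(1).\qedhere
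\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:mono}]
Let $\Psi\in C_c^\infty(\R^{2n})$ be antisymmetric and normalized. Take a normalized $\chi\in C_c^\infty(\{1<|x|<2\})$ and put $\chi_R(x)=R^{-1}\chi(x/R)$. For large $R$, the terms of the antisymmetrized product $\Psi\wedge\chi_R$ have disjoint supports. After normalization, its energy is $(\Psi,H_{n,Z}\Psi)+O(R^{-1})$. Such $\Psi$ are dense in the form domain, so $E(n+1,Z)\le E(n,Z)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:Dau}]
We use Rumin's method \cite{Ru}. Let $\rho=\sum_j|u_j|^2$, and let $\Pi_s$ be the projection onto the frequencies $|k|\le s$. Bessel's inequality gives $\sum_j|\Pi_su_j(x)|^2\le s^2/(4\pi)$ for all $x$. By the Cauchy-Schwarz inequality and the triangle inequality in $\C^n$,
\begin{align*}
\sum_j\|\nabla u_j\|_2&\ge\sum_j(u_j,\sqrt{-\Delta}\,u_j)=\int_{\R^2}\int_0^\infty\sum_j|(1-\Pi_s)u_j(x)|^2\,ds\,dx\\
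&\ge\int_{\R^2}\int_0^\infty\Big[\sqrt{\rho(x)}-\frac s{\sqrt{4\pi}}\Big]_+^2ds\,dx=\frac{\sqrt{4\pi}}3\int\rho^{3/2}\ge\int\rho^{3/2}.\qedhere
\end{align*}
\end{proof}

Finally we compute $E^{\TF}(1)$. This value is not used in the proofs above. By \eqref{eq:neutral}, $2D(\rho_0)=\int\rho_0(|x|^{-1}-2\pi\rho_0)$, and so
\[
E^{\TF}(1)=\E^{\TF}(\rho_0)=\lim_{r\to0}\Big(\frac1{4\pi}\int_{|x|>r}[|x|^{-1}-1]_+^2\,dx-\frac12\int_{|x|>r}\frac{\rho_0}{|x|}\,dx\Big).
\]
The first term is $-\frac12\ln r-\frac34+o(1)$. Since $2\pi\rho_0=\int_0^\infty e^{-t}(w_0-w_t)\,dt$, we also have
\[
\int_{|x|>r}\frac{\rho_0}{|x|}\,dx=\int_0^\infty e^{-t}\ln\frac{r+\sqrt{r^2+t^2}}{2r}\,dt=-\ln(2r)-\gamma_E+o(1).
\]
Hence $E^{\TF}(1)=\frac12(\gamma_E+\ln2)-\frac34$.

\end{document}
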